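\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{INHOMOGENEOUS NEUTRINO DARK ENERGY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Two Measures Theory a uniform gas of cold neutrinos can enter the
Cosmo-Low Energy Physics (CLEP) state, where it acts as dark energy and brings
the energy density of the universe below that of the fermion vacuum. We show in
kinetic theory that neither uniformity nor coldness is needed. In an arbitrary
space-time, the mean deviation of the dynamical fermionic $\Lambda$ term from
its CLEP value is bounded by a constant times $\bar n^{1/2}$, where $\bar n$ is
the mean neutrino density. In a flat FRW universe with arbitrarily clustered
neutrinos, every global expanding solution on the CLEP branch has the same late
time asymptotics, which we find for all values of the dilaton coupling. The
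neutrino energy density in excess of the CLEP value lies between $E_*\bar n$
and $(2+o(1))\sqrt{A\bar n}$, with optimal constants. The known uniform
solution realizes the upper bound, and it is unstable; we give an exact
instability criterion for all isotropic distributions. The lower bound is
reached by a unique self-bound Fermi liquid surrounded by CLEP voids. This
liquid is energetically stable and forms static, radially stable droplets that
solve the Einstein equations exactly.
\end{abstract}

\maketitle

{\bf Introduction.} It is still unknown whether dark energy is a rigid constant
or has something to do with matter that we already know. Neutrinos are natural
candidates for such a connection, and in the scenario of Fardon, Nelson and
Weiner~\cite{FNW} the dark energy is a function of a variable neutrino mass.
The main difficulty of this idea was found by Afshordi, Zaldarriaga and
Kohri~\cite{AZK} (see also~\cite{Bjaelde}): the nonrelativistic gas has an
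imaginary speed of sound. They argued that it condenses into nuggets and stops
acting as dark energy. Neutrino lumps have since been studied in many scalar
field models~\cite{lumps}, and current work either arranges for the coupling to
switch off at late times or follows the clustering numerically~\cite{recent}.

A different mechanism was found by Guendelman and
Kaganovich~\cite{GK,GKa,GKb} in the Two Measures Theory (TMT). There the
neutrino mass is fixed by an algebraic constraint and has a pole. In their
Cosmo-Low Energy Physics (CLEP) state the expansion drives the system towards
the pole. The mass grows as $a^{3/2}$, the neutrino equation of state tends to
$w=-1$, and the universe ends with a cosmological constant $\Lambda$ smaller
than the value $\Lambda^{(0)}$ in the fermion vacuum. This was obtained for
cold, uniformly distributed neutrinos. The runaway of the dilaton was assumed,
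and the late time solution was given for one value $\alpha=\sqrt{3/8}$ of its
coupling. The later work~\cite{GKc} treats averaging over voids, but for other
branches of the constraint, which end in the fermion vacuum; for a recent
review see~\cite{review}. To our knowledge, it has not been determined whether
the CLEP state is stable, whether it has the lowest energy, or whether the
effect survives clustering.

Here we answer these questions. The main result is that {\em the CLEP effect
holds for every distribution of neutrinos in space and in momentum}, with sharp
upper and lower bounds on the energy. The uniform state turns out to have
asymptotically the highest possible energy. We find the state of lowest energy
and prove its stability. The kinetic dispersion relation, the instability of a
cold gas and the picture of a liquid-gas transition are due to Ref.~\cite{AZK},
where the dispersion relation was expanded in the velocity and the phase
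diagram was plotted for a logarithmic potential. What we add to that picture is
an exact instability criterion, a proof of uniqueness of the liquid phase, and
estimates that hold whatever the nonlinear outcome of the instability may be.

The reason behind these results can be seen in a simple example. Let a cold gas
have the energy density $\Lambda+mn+A/m$, where the mass $m$ adjusts itself to
the minimum. Then $m=\sqrt{A/n}$ and the energy density is
$\Lambda+2\sqrt{An}$. The square root is concave, so the gas gains by
clustering. But concavity also gives $\langle\sqrt n\rangle\le\sqrt{\langle
n\rangle}$, so clustering can only bring the mean energy density closer to
$\Lambda$. The collapse goes on until the Pauli principle stops it. We will
make this exact for the full TMT constraint and for relativistic neutrinos.

\medskip
{\bf Main equations of Two Measures Theory.} The TMT action is
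$\int(L_1\Phi+L_2\sqrt{-g})\,d^4x$, where the measure $\Phi$ is a total
derivative independent of the metric. We use the scale invariant model of
Ref.~\cite{GK} with one primordial neutrino, and take its Einstein frame
equations as the starting point. They contain the dilaton $\phi$, the ratio of
the measures $\zeta=\Phi/\sqrt{-g}$, constants $b,k,h,\mu,V_1,V_2,\alpha$, and
an integration constant $M^4\ge0$. From now on $g_{\mu\nu}$ is the Einstein
frame metric. It obeys the Einstein equations with $8\pi G=M_p^{-2}$ and
\begin{equation}
T_{\mu\nu}=\phi_{,\mu}\phi_{,\nu}-\tfrac12 g_{\mu\nu}(\partial\phi)^2
+g_{\mu\nu}U+T^{(can)}_{\mu\nu},\qquad
U=\frac{bW-V_2}{(\zeta+b)^2}-\Lambda_{dyn},\qquad
W=V_1+M^4e^{-2\alpha\phi/M_p}.
\label{T}
\end{equation}
Here $T^{(can)}_{\mu\nu}$ is the canonical neutrino tensor. With $s$ denoting
the scalar density $\bar\Psi\Psi$, the neutrino mass and the dynamical
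fermionic $\Lambda$ term are
\begin{equation}
m=\frac{\mu(\zeta+h)}{(\zeta+k)(\zeta+b)^{1/2}},\qquad
\Lambda_{dyn}=\frac{\mu\,Q(\zeta)\,s}{2(\zeta+k)^2(\zeta+b)^{1/2}},
\label{m}
\end{equation}
where $Q=(\zeta+h)(\zeta+k)-2(k-h)(\zeta+b)\equiv
(\zeta-\zeta_1)(\zeta-\zeta_2)$. The roots $\zeta_{1,2}$ describe regular
neutrinos at high density. The field $\zeta$ is determined by the constraint
\begin{equation}
\frac{W(\zeta_0-\zeta)}{(\zeta+b)^2}=\Lambda_{dyn},\qquad
\zeta_0=b-\frac{2V_2}{W}.
\label{con}
\end{equation}
By means of the constraint, $U$ and the dilaton equation reduce
to~\cite{GKb,GKc}
\begin{equation}
U=\frac{\zeta W+V_2}{(\zeta+b)^2},\qquad
\Box\phi=\frac{2\alpha}{M_p}\,\frac{\zeta}{(\zeta+b)^2}\,(W-V_1).
\label{U}
\end{equation}

In place of the cold gas approximation we use collisionless kinetic theory,
with an arbitrary occupation number $0\le f(x,{\bf p})\le1$. Let
$E=\sqrt{p^2+m^2}$ and $d\Gamma=4\,d^3p/(2\pi)^3$, which counts spin states and
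antiparticles. In a local orthonormal frame
\begin{equation}
n=\int f\,d\Gamma,\quad s=\int\frac mE f\,d\Gamma,\quad
\rho_{can}=\int Ef\,d\Gamma,\quad P_{can}=\int\frac{p^2}{3E}f\,d\Gamma .
\label{kin}
\end{equation}
As in Ref.~\cite{GK}, $\zeta$ is a mean field and vacuum polarization is
ignored. We adopt the parameter range of that paper,
\begin{equation}
\alpha,\ \mu,\ b,\ V_1>0,\qquad bV_1>2V_2,\qquad h<k<-b .
\label{par}
\end{equation}
Then $\zeta_0>0$. Also $Q(-b)>0>Q(-k)$, so that $-b<\zeta_2<-k<\zeta_1$. We
require in addition that $\zeta_2>\zeta_0$ for all $W\ge V_1$, in the form
\begin{equation}
\zeta_2>\max\{b,\ b-2V_2/V_1\}.
\label{H}
\end{equation}
We will see that the inequality $\zeta_2>\zeta_0$ is what allows a dense gas of
regular neutrinos to pass continuously into the CLEP state. Condition
(\ref{H}) involves no tuning. For $V_2\ge0$ it reads $Q(b)>0$, which is true
for every $h<k$ if $|k|\ge5b$. Another example is $b=1$, $k=-4$, $h=-5$,
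$|V_2|<V_1/2$, where $\zeta_2=2$.

\medskip
{\bf The CLEP branch of the constraint.}

{\it The mass as the independent variable.} Differentiation of Eqs.~(\ref{m})
and (\ref{U}) gives
\[
\partial_\zeta m=-\frac{\mu Q}{2(\zeta+k)^2(\zeta+b)^{3/2}},\qquad
\partial_\zeta U=\frac{W(\zeta_0-\zeta)}{(\zeta+b)^3}.
\]
Hence the constraint is $\partial_\zeta U+s\,\partial_\zeta m=0$, which has the
form of the stationarity condition of Ref.~\cite{FNW}. Solving for $s$ we get
\begin{equation}
s=S\equiv\frac{2W(\zeta-\zeta_0)(\zeta+k)^2}
{\mu(\zeta+b)^{3/2}(\zeta-\zeta_2)(\zeta_1-\zeta)} .
\label{S}
\end{equation}
We call the interval $\zeta_2<\zeta<-k$ the CLEP branch. Along it $m$ increases
from the regular neutrino mass $m_0=m(\zeta_2)>0$ to infinity, while $S$ goes
from infinity to zero. Just beyond either end $S$ and $m$ have opposite signs,
which contradicts Eq.~(\ref{kin}). Thus $\zeta$ cannot pass continuously to
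another branch. {\em All configurations considered below lie on this branch.}

Put $L=b-k$, $y=-k-\zeta>0$, $x=(\zeta+b)^{-1}$, $x_0=(\zeta_0+b)^{-1}$ and
$B=bW-V_2=W(\zeta_0+b)/2>0$. Then
\[
U=Wx-Bx^2=V^{(0)}-B(x_0-x)^2,\qquad V^{(0)}=\frac{W^2}{4B},
\]
where $V^{(0)}$ is the potential in the fermion vacuum. On the branch
$0<L^{-1}<x<x_0$. At the pole, $U$ and $-\Lambda_{dyn}$ take the values found
in Ref.~\cite{GK},
\begin{equation}
U_c=\frac{|k|W+V_2}{L^2},\qquad \rho_N=\frac{|b+k|W+2V_2}{L^2},
\label{Uc}
\end{equation}
and we have $0<U_c<V^{(0)}$ and $\rho_N>0$. The constants
$\Lambda<\Lambda^{(0)}$ are the values of $U_c$ and $V^{(0)}$ at $W=V_1$. The
excess of $U$ over its CLEP value is
\begin{equation}
u\equiv U-U_c=\frac{B\,y}{L(\zeta+b)}\left(2x_0-x-L^{-1}\right)>0 .
\label{u}
\end{equation}
We regard $u$ as a function of $m$ and $W$, and write $u'=\partial u/\partial
m=-S$.

{\it Convexity.} The last factor in Eq.~(\ref{u}) increases with $\zeta$, while
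$u$ itself decreases. Therefore
\[
-\frac1y-\frac1{\zeta+b}<\partial_\zeta\ln u<0 .
\]
On the other hand, Eq.~(\ref{S}) gives
\[
\partial_\zeta\ln S=\left[\frac1{\zeta-\zeta_0}-\frac1{\zeta-\zeta_2}\right]
+\left[\frac1{\zeta_1-\zeta}-\frac1y\right]-\frac1y-\frac3{2(\zeta+b)} .
\]
Both brackets are negative, because $\zeta_0<\zeta_2$ and $\zeta_1>-k$. So $S$
and $S/u$ have negative derivatives, that is
\begin{equation}
u''>0,\qquad(\ln u)''>0\qquad\text{for all } m>m_0 .
\label{convex}
\end{equation}
For a given $f$, the integral $s$ in Eq.~(\ref{kin}) increases with $m$, whereas
$S$ decreases from infinity to zero. Thus {\em for every nonzero distribution
the constraint has exactly one solution on the branch}.

{\it Estimates.} Near the pole $1/m$ is an analytic function of $y$ with a
simple zero, and $m\simeq\mu(k-h)/(y\sqrt L)$. Also $u\simeq\rho_Ny/L$. Hence
$u$ is analytic in $1/m$, and
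\begin{equation}
u\simeq\frac Am,\qquad S\simeq\frac A{m^2},\qquad u''\simeq\frac{2A}{m^3},
\qquad A=\frac{\mu(k-h)\rho_N}{L^{3/2}},
\label{pole}
\end{equation}
each with relative error $O(1/m)$. Let $V_1\le W\le W_{max}$, and let $C$ stand
for constants depending only on the parameters and on $W_{max}$. Then on the
whole branch
\begin{equation}
\left|m-\sqrt{A/s}\right|\le C,\qquad u\le\sqrt{As}+Cs,\qquad
|\zeta+k|\le C\sqrt s .
\label{est}
\end{equation}
Indeed, the functions $m-\sqrt{A/S}$, $(u-\sqrt{AS})/S$ and $y/\sqrt S$ are
continuous. They are bounded near $\zeta=-k$ by Eq.~(\ref{pole}), and near
$\zeta=\zeta_2$ because $S\to\infty$ there, in both cases uniformly in $W$. The
left side of Eq.~(\ref{con}) and $\partial_WU=\zeta/(\zeta+b)^2$ are smooth on
$[\zeta_2,-k]$, so the last estimate also gives
\begin{equation}
|\Lambda_{dyn}+\rho_N|\le C\sqrt s,\qquad|\partial_Wu|\le C\sqrt s .
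\label{est2}
\end{equation}

\medskip
{\bf Nonuniform neutrinos and dark energy.}

{\it Arbitrary space-time.} Take a region of finite volume on any spacelike
hypersurface, with $W\le W_{max}$ in it. Let $\langle\cdot\rangle$ be the volume
average, $n$ the density in the frame of the unit normal, and $\bar n=\langle
n\rangle$. Equation (\ref{kin}) shows that $s\le n$. The Cauchy--Schwarz
inequality then turns Eqs.~(\ref{est}) and (\ref{est2}) into
\begin{equation}
0\le\langle U-U_c\rangle\le\sqrt{\langle A\rangle\bar n}+C\bar n,\qquad
\langle|\Lambda_{dyn}+\rho_N|\rangle\le C\sqrt{\bar n}.
\label{avg}
\end{equation}
Moreover, for any $0<\eta<1$ the set where $n>\bar n/\eta$ fills at most a
fraction $\eta$ of the volume. In the remaining part
\begin{equation}
m\ge\sqrt{\eta A/\bar n}-C .
\label{mass}
\end{equation}
No symmetry of the metric, of the dilaton or of the neutrinos has been used.
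Thus {\em if a conserved number of neutrinos occupies a growing volume $V$ in
which $W$ stays bounded, the vacuum term approaches its CLEP value in the mean
at least as fast as $V^{-1/2}$, and in most of the volume the mass grows at
least as $V^{1/2}$}. This is the general form of the law $m\propto a^{3/2}$.

{\it The late time universe.} It remains to control the canonical energy, which
clustering could increase, and to derive the behavior of the dilaton. We take
$M\ne0$, a flat FRW metric with $H=\dot a/a$, and $\phi=\phi(t)$. These two
fields couple with gravitational strength, and we let them be sourced by
averages over a periodic comoving cell. The distribution $f$ and the field
$\zeta$ may depend on position in any way. We denote the local excess energy
density by
\[
\varepsilon=\rho_{can}+u ,
\]
and put $\beta=2\alpha/M_p$, $Y=M^4e^{-\beta\phi}$ and
$\gamma=\langle\zeta/(\zeta+b)^2\rangle$. The cosmological equations are
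\begin{equation}
3M_p^2H^2=\rho\equiv\tfrac12\dot\phi^2+U_c+\langle\varepsilon\rangle,\qquad
\ddot\phi+3H\dot\phi=\beta\gamma Y ,
\label{frw}
\end{equation}
and the mean pressure is $P=\frac12\dot\phi^2-U_c+\langle P_{can}-u\rangle$.

The Vlasov equation conserves $a^3\bar n$. Along a trajectory $dE/dt$ equals the
partial time derivative of the Hamiltonian, $-Hp^2/E+m\,\partial_tm/E$. By the
constraint, $\partial_tu=-s\,\partial_tm+\dot W\partial_Wu$. The terms with
$\partial_tm$ cancel in the total energy, and we get
\begin{equation}
\frac1{a^3}\frac d{dt}\left(a^3\langle\varepsilon\rangle\right)
=3H\langle u-P_{can}\rangle+\dot W\langle\partial_Wu\rangle .
\label{bal}
\end{equation}
Consider any solution of finite energy that exists for $t\ge0$ and has $H(0)>0$
and $\bar n>0$. Of the Vlasov equation we will use only $a^3\bar n=const$ and
Eq.~(\ref{bal}), so nonsmooth solutions obeying these two laws are included.

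Equations (\ref{frw}) and (\ref{bal}) give
$\dot\rho=-3H(\dot\phi^2+\langle\rho_{can}+P_{can}\rangle)$. Since
$\rho>\Lambda$, the Hubble rate cannot vanish, and
\[
\lambda\le H\le H(0),\qquad\lambda=\sqrt{\Lambda/3M_p^2}.
\]
The inequality $\rho\le\rho(0)$ bounds $\dot\phi$ and $W$, so the estimates
above apply. In particular $\bar n$ decays exponentially and, by
Eq.~(\ref{est2}), $\gamma\to\gamma_c=|k|/L^2$. Note also that $\gamma$ is
bounded below by a positive constant, because $\zeta_2>0$.

Next we integrate the dilaton equation once:
\[
\dot\phi(t)=\dot\phi(0)\frac{a^3(0)}{a^3(t)}
+\beta\int_0^t\frac{a^3(t')}{a^3(t)}\,\gamma Y\,dt' .
\]
The first term is integrable in time and the second is positive, so $\phi$ tends
either to a finite limit or to $+\infty$. In the first case $\gamma Y$ would be
bounded away from zero. Since $a(t')/a(t)\ge e^{-H(0)(t-t')}$, so would
$\dot\phi$ at late times, which is a contradiction. Hence $\phi\to\infty$ and
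$Y\to0$. The same formula, with $a(t')/a(t)\le e^{-\lambda(t-t')}$, now gives
$\dot\phi\to0$. Therefore $\dot W=-\beta\dot\phi Y\to0$.

Let $A_\infty$ be the value of $A$ at $W=V_1$. Using $P_{can}\ge0$ and
Eqs.~(\ref{est2}) and (\ref{avg}) in Eq.~(\ref{bal}), we find
\[
\frac d{dt}\left(a^3\langle\varepsilon\rangle\right)
\le(1+o(1))\,3Ha^3\sqrt{A_\infty\bar n}
=(1+o(1))\frac d{dt}\left(2a^3\sqrt{A_\infty\bar n}\right).
\]
The quantity differentiated on the right grows as $a^{3/2}$, so integration
yields
\begin{equation}
\langle\varepsilon\rangle\le(2+o(1))\sqrt{A_\infty\bar n}=O(a^{-3/2}).
\label{upper}
\end{equation}
It follows that $\rho\to\Lambda$ and $H\to\lambda$.

Finally, the ratio $X=\dot\phi/Y$ obeys $\dot
X=\beta\gamma-(3H-\beta\dot\phi)X$. The coefficients converge, so
$X\to\beta\gamma_c/3\lambda$. Since $d(1/Y)/dt=\beta X$, we get
$\gamma_cY\simeq3\lambda/\beta^2t$ and $\dot\phi\simeq1/\beta t$. With
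$U_c=\Lambda+\gamma_cY$, Eq.~(\ref{frw}) gives, as $t\to\infty$,
\begin{equation}
\rho-\Lambda\simeq\frac{3\lambda M_p^2}{4\alpha^2t},\qquad
1+\frac P\rho\simeq\frac1{12\alpha^2\lambda^2t^2},\qquad
a(t)=t^{1/(8\alpha^2)+o(1)}\,e^{\lambda t}.
\label{late}
\end{equation}
In Ref.~\cite{GK} the term $\Lambda_{dyn}$ is counted as part of the neutrino
gas, whose energy density and pressure are then $\rho_{can}-\Lambda_{dyn}$ and
$P_{can}+\Lambda_{dyn}$. By Eqs.~(\ref{avg}) and (\ref{upper}) their averages
approach $\rho_N$ and $-\rho_N$.

We have shown that {\em for every $\alpha>0$, and however the neutrinos are
distributed, every global expanding solution on the CLEP branch obeys
Eqs.~(\ref{upper}) and (\ref{late}). The mean neutrino equation of state tends
to $-1$, and the total energy density tends to $\Lambda<\Lambda^{(0)}$.} For
$\alpha^2=3/8$ the exponent in Eq.~(\ref{late}) is $1/3$, in agreement with the
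particular solution of Ref.~\cite{GK}.\footnote{If condition (\ref{H}) fails,
Eqs.~(\ref{est}) and (\ref{est2}) still hold on any interval
$\zeta_{min}\le\zeta<-k$ with $\zeta_{min}>\max\{b,b-2V_2/V_1\}$, since $S$ is
continuous and positive there. So Eqs.~(\ref{avg})--(\ref{late}) remain true
under the conditions (\ref{par}) alone, for solutions that stay in such an
interval.}

{\it Uniform solutions.} Let $f=f_0(a{\bf p})$, with finite number and energy.
By Eq.~(\ref{convex}) the constraint defines a continuously differentiable
function $m(a,W)$. Equations (\ref{frw}) become ordinary differential
equations, and the bounds on $H$, $\dot\phi$ and $W$ make their solutions
global. For isotropic $f_0$ these solve the field equations without any
averaging. Since $m>m_0$, the velocity of each particle tends to zero, and
$s/n\to1$ by dominated convergence. Hence
\begin{equation}
m\simeq\sqrt{A_\infty/n},\qquad\rho_{can}\simeq u\simeq\sqrt{A_\infty n}.
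\label{unif}
\end{equation}
So the constant in Eq.~(\ref{upper}) is optimal, and {\em the uniform CLEP state
has asymptotically the largest excess energy that the dynamics allows}.

\medskip
{\bf Instability of the uniform state.} Following Ref.~\cite{AZK}, we consider
perturbations proportional to $e^{iq(z-ct)}$ with $q\gg H$, for which the metric
and the dilaton are held fixed. Let ${\bf v}={\bf p}/E$. The linearized Vlasov
equation and constraint are
\[
(v_z-c)\,\delta f=\frac mE\frac{\partial f}{\partial p_z}\,\delta m,\qquad
\int\frac mE\,\delta f\,d\Gamma+K\,\delta m=0,\qquad
K\equiv u''+\int\frac{p^2}{E^3}f\,d\Gamma>0 .
\]
A growing mode has ${\rm Im}\,c>0$, and hence $\delta m\ne0$. We eliminate
$\delta f$ and integrate by parts, using
\[
\frac\partial{\partial p_z}\frac1{E^2(v_z-c)}
=-\frac1{E^3}\left[1+\frac{1-c^2}{(v_z-c)^2}\right].
\]
The result contains no derivative of $f$:
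\begin{equation}
D(c)\equiv u''+\int\frac fE
\left[1+\frac{(1-c^2)(1-v^2)}{(v_z-c)^2}\right]d\Gamma=0 .
\label{D}
\end{equation}

If $f$ is isotropic, the angular average of $(v_z-c)^{-2}$ is $(c^2-v^2)^{-1}$,
and
\begin{equation}
D(c)=K+\int\frac fE\,\frac{(1-v^2)^2}{c^2-v^2}\,d\Gamma .
\label{Diso}
\end{equation}
The imaginary part vanishes only for real $c^2$, so a growing mode must have
$c^2<0$. As $c^2$ increases from $-\infty$ to $0$, the function $D$ decreases
strictly from $K>0$ to the limit $D(0)=u''+\int(f/E)(1-m^2/p^2)\,d\Gamma$, which
may be $-\infty$. Therefore {\em an isotropic gas has a growing mode if and only
if}
\begin{equation}
\int\frac fE\left(\frac{m^2}{p^2}-1\right)d\Gamma>u''(m),
\label{crit}
\end{equation}
{\em and then it has exactly one for each wave vector}. The distribution need
not be thermal or even monotonic.

Now take any of the uniform solutions, isotropic or not. Equations (\ref{pole})
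and (\ref{unif}) give $mu''/n\to2$. Dominated convergence in Eq.~(\ref{D}) then
gives $mD(c)/n\to2+c^{-2}$, uniformly on compact subsets of ${\rm Im}\,c>0$. By
Hurwitz's theorem, at late times $D$ has a zero that tends to $i/\sqrt2$. Thus
{\em every uniform CLEP solution eventually becomes unstable, with a growth rate
tending to $q/\sqrt2$}. This is why it was essential to establish
Eq.~(\ref{late}) without assuming uniformity.

\medskip
{\bf The ground state.}

{\it The self-bound liquid.} Fix $W$. At given $n$ and $m$, the bound $f\le1$
implies that $\rho_{can}$ is smallest for the filled Fermi sphere, with
$n=2p_F^3/3\pi^2$, and only for it. Setting $n=e^\tau$, we therefore have for
every distribution and in every frame
\begin{equation}
\frac\varepsilon n\ge F(\tau,m)\equiv
3\int_0^1\xi^2\sqrt{\xi^2p_F^2+m^2}\,d\xi+e^{\ln u(m)-\tau}.
\label{F}
\end{equation}
The square root is the Euclidean norm of two nonnegative convex functions of
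$(\tau,m)$, namely $\xi p_F\propto e^{\tau/3}$ and $m$. So the first term is
convex. The second differential of the last term is
\[
\frac un\left[\big((\ln u)'\,dm-d\tau\big)^2+(\ln u)''\,dm^2\right],
\]
which is positive definite by Eq.~(\ref{convex}). Hence $F$ has a positive
definite Hessian everywhere.

For the Fermi sphere $n\,\partial_mF=s-S$. The solution of the constraint is
therefore the minimum of $F$ in $m$. We call the minimal value ${\cal E}(\tau)$;
it satisfies
\[
{\cal E}_{\tau\tau}=F_{\tau\tau}-F_{\tau m}^2/F_{mm}>0 .
\]
Moreover ${\cal E}\ge3p_F/4$ diverges as $n\to\infty$, and ${\cal
E}\ge\inf_m(m+u/n)$ diverges as $n\to0$. So ${\cal E}$ has exactly one minimum.
We denote it by $E_*$, and the corresponding density, Fermi momentum and mass by
$n_*$, $p_*$ and $m_*$.

Let $E_F=\sqrt{p_F^2+m^2}$. Stationarity in $m$ gives $d(n{\cal E})/dn=E_F$, and
for a Fermi sphere $\rho_{can}+P_{can}=nE_F$. The excess pressure and the speed
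of sound are thus
\begin{equation}
\Pi\equiv P_{can}-u=n{\cal E}_\tau,\qquad
c_s^2=\frac{d\Pi}{d(n{\cal E})}
=\frac{{\cal E}_\tau+{\cal E}_{\tau\tau}}{{\cal E}+{\cal E}_\tau}
=\frac{d\ln E_F}{d\tau}.
\label{cs}
\end{equation}
We see that $n_*$ is the only positive density with $\Pi=0$, that
$E_*=\sqrt{p_*^2+m_*^2}$, and that $c_s^2>0$ for $n\ge n_*$. Differentiating the
constraint gives $dm/d\tau=-nm/(E_FK)$, so that
\[
c_s^2=\frac{p_F^2}{3E_F^2}\left(1-\frac{3nm^2}{p_F^2E_FK}\right)
=\frac{p_F^2}{3E_F^2}\,\frac{D(0)}K .
\]
The last step follows from Eq.~(\ref{Diso}) and
$\int_0^{p_F}m^2E^{-3}dp=p_F/E_F$. Therefore {\em for all $n\ge n_*$ the liquid
has $0<c_s^2<1/3$ and no growing collisionless mode}.

The liquid has a simple description when the dark energy scale is much smaller
than $m_0$. Multiply $W$ and $V_2$, and with them $u$, by a factor $\delta\to0$.
A trial density $n\propto\sqrt\delta$ in Eq.~(\ref{F}) shows that $E_*\to m_0$.
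Then $m_*\to m_0$ and $p_*\to0$, and the condition $\Pi=0$ gives
$p_*^5\simeq\frac{15}2\pi^2m_0\,u(m_0)$. In this limit the liquid consists of
regular nonrelativistic neutrinos.

{\it The lower bound.} Equation (\ref{F}) gives $\varepsilon\ge E_*n$ at every
point. For $n>0$, equality holds only for the liquid at rest with $n=n_*$.
Together with Eq.~(\ref{upper}) this yields
\begin{equation}
E_*\bar n\ \le\ \rho-\tfrac12\dot\phi^2-U_c\ \le\
(2+o(1))\sqrt{A_\infty\bar n}.
\label{two}
\end{equation}
The left inequality is optimal among configurations with any given $\bar n<n_*$.
To see this, fill part of the volume with the liquid and the rest with a Fermi
gas of density $n_1<\bar n$, keeping $\bar n$ fixed. The constraint holds in
both parts. As $n_1\to0$ the gas contributes $O(\sqrt{n_1})$, and
$\langle\varepsilon\rangle\to E_*\bar n$.

In the limit the liquid fills a fraction $\bar n/n_*$ of space. The rest is a
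{\em CLEP void}, where $f=0$, $\zeta=-k$ and $U=U_c$. The void solves
Eq.~(\ref{con}) after multiplication by $(\zeta+k)^2$, and it is the same
limiting state that the uniform solution approaches as $a\to\infty$. We adjoin
it to the branch as its end point. This convention is needed only for the
minimum to be attained and for the exterior of the droplets below. The fermion
vacuum could not take its place: the pressure $P_{can}-U$ exceeds $-V^{(0)}$
everywhere on the branch, so the two cannot be in pressure balance.

Thus {\em the ground state of the branch at given $\bar n<n_*$ is the liquid
surrounded by CLEP voids. It has the full CLEP dark energy, and its excess
energy $E_*\bar n$ scales as that of dust.} The excess energy of the uniform
state is larger by the factor $(2+o(1))\sqrt{A/\bar n}/E_*$, which grows as
$a^{3/2}$.

{\it Nonlinear stability.} Let $d^2=\ln^2(n/n_*)+(m/m_*-1)^2$. A convex function
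with a nondegenerate minimum grows at least quadratically near it and at least
linearly away from it. Hence $F-E_*\ge\kappa\min(d^2,d)$ for some $\kappa>0$. In
flat space at fixed $W$, both the number $N=\int n\,d^3x$ and
$\Delta=\int\varepsilon\,d^3x-E_*N$ are conserved. Equation (\ref{F}) then gives,
at all times,
\begin{equation}
\int n\,\min(d^2,d)\,d^3x\le\Delta/\kappa .
\label{stab}
\end{equation}
For $0<d_0\le1$, {\em the fraction of neutrinos found in regions with $d\ge d_0$
never exceeds $\Delta/(\kappa d_0^2N)$}. No linearization is involved. The shape
of the liquid regions is not controlled, since kinetic theory gives them no
surface tension.

\medskip
{\bf General Relativity and neutrino droplets.} The ground state resembles the
bag~\cite{MIT} and color dielectric~\cite{NP} models of hadrons and fermion
soliton stars~\cite{LP}; bags of gauge fields in TMT were discussed in
Ref.~\cite{bags}. A role for spherical solutions near the CLEP regime was
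anticipated in Ref.~\cite{GK}, and we can now construct such solutions. We set
$W=V_1$, that is $M=0$ or the limit $\phi\to\infty$, so that a constant dilaton
solves Eq.~(\ref{U}).

The liquid is a perfect fluid with $\rho=\Lambda+n{\cal E}$ and
$P=-\Lambda+\Pi$. Since $c_s^2>0$ at $n_*$, both are smooth functions of
$\psi=\ln(E_F/E_*)$ on some interval $|\psi|\le\psi_0$, where
$dP=(\rho+P)\,d\psi$. For the metric
$e^{2\nu}dt^2-e^{2\sigma}dr^2-r^2d\Omega^2$, the static Einstein equations give
$e^{-2\sigma}=1-2G{\cal M}/r$ and $\nu+\psi=const$. With the surface condition
$\psi(R)=0$, the Tolman--Oppenheimer--Volkoff equation becomes
\begin{equation}
\psi(r)=\int_r^R\frac{G({\cal M}+4\pi r_1^3P)}{r_1(r_1-2G{\cal M})}\,dr_1,
\qquad{\cal M}(r)=4\pi\int_0^r\rho\,r_1^2\,dr_1 .
\label{TOV}
\end{equation}
On the set of continuous functions with $|\psi|\le\psi_0$ the integrand is
$O(r_1)$, and so is its Lipschitz constant with respect to $\psi$ in the maximum
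norm. For small $R$ the right side therefore maps this set into itself and is a
contraction. So the set contains exactly one solution, and $\psi=O(R^2)$.

At the surface $P=-\Lambda$, which is the pressure of the void. Hence $\sigma$,
$\nu$ and $d\nu/dr$ join continuously to a Schwarzschild--de~Sitter metric with
vacuum energy $\Lambda$, and there is no surface layer. The mass parameter of
the exterior is $4\pi\int_0^Rn{\cal E}r^2dr=E_*N\,[1+O(R^2)]$.

Radial pulsations of a perfect fluid sphere obey Chandrasekhar's
equation~\cite{Chandra}. For a displacement $r^{-2}e^{\nu}\chi(r)e^{-i\omega t}$
it reads $({\cal P}\chi_r)_r+({\cal Q}+\omega^2{\cal W})\chi=0$, with
$\chi=O(r^3)$ at the center and $\chi_r(R)=0$. Here ${\cal W}>0$ and
\[
{\cal P}=\frac{e^{\sigma+3\nu}}{r^2}(\rho+P)c_s^2,\qquad
{\cal Q}=\frac{e^{\sigma+3\nu}}{r^2}\left[\frac{P_r^2}{\rho+P}-\frac{4P_r}r
-8\pi Ge^{2\sigma}(\rho+P)P\right].
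\]
We normalize $\nu(R)=0$. Since $P_r=O(r)$, there are positive constants $C_1$
and $C_2$, independent of small $R$, such that ${\cal P}\ge C_1/r^2$ and
$|{\cal Q}|\le C_2/r^2$. Let $I=\int_0^R\chi_r^2r^{-2}dr$. The Cauchy--Schwarz
inequality gives $\chi^2(r)\le r^3I/3$, and therefore
\[
\omega^2\int_0^R{\cal W}\chi^2dr
=\int_0^R\left({\cal P}\chi_r^2-{\cal Q}\chi^2\right)dr
\ge\left(C_1-\frac{C_2R^2}6\right)I .
\]
Thus {\em for every sufficiently small $R$ there is an exact static neutrino
droplet of radius $R$ in the CLEP vacuum, and it is stable against radial fluid
perturbations}. Every $O(R^2)$ term above carries a factor $G$, so the
restriction on $R$ is set by a gravitational length.

We end with the limits of these results. They concern one neutrino species in
mean field kinetic theory. The estimates (\ref{avg}), (\ref{mass}) and
$\varepsilon\ge E_*n$ hold in any geometry, whereas Eqs.~(\ref{upper}) and
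(\ref{late}) treat the metric and the dilaton as homogeneous. For nonuniform
data, Eqs.~(\ref{late}), (\ref{two}) and (\ref{stab}) are statements about any
solution that exists. We have not solved the Cauchy problem, nor shown that the
instability brings the gas all the way to the ground state. Which point of the
range (\ref{two}) the universe selects matters for the amount of neutrino dark
matter. The limiting dark energy density is $\Lambda$ throughout that range.

\end{document}
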